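# The complexity of single-machine scheduling with power costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of $1\|\sum w_jC_j^\beta$ for every rational $\beta>0$, $\beta\ne1$, including the quadratic case studied since 1978. The problem is NP-hard, and it has a pseudo-polynomial algorithm and a fully polynomial-time approximation scheme (FPTAS). Both algorithms also apply to the airplane refueling problem. They follow from a structure theorem: in an optimal schedule, the start time of a job determines which shorter jobs precede it if $\beta>1$, and which longer jobs precede it if $\beta<1$. This theorem also proves the local–global conjecture of Bansal, Dürr, Thang and Vásquez.

## 1. Introduction

There are $n$ jobs with lengths $p_j>0$ and weights $w_j>0$. They run on one machine from time $0$ without idle time. Let $S_j$ and $C_j$ be the start and completion times of job $j$, and let $P=\sum_jp_j$. For a fixed exponent $\beta\notin\{0,1\}$, put
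$$f(x)=x^\beta/\beta,\qquad \gamma=\beta-1,\qquad g(x)=f'(x)=x^\gamma .$$
Problem $\Pi_\beta$ asks for an order minimizing $\sum_j w_jf(C_j)$. For $\beta>0$ this is $1\|\sum w_jC_j^\beta$. For $\beta<0$ it amounts to maximizing $\sum w_jC_j^\beta$, and $\Pi_{-1}$ is the airplane refueling problem. In computational statements, lengths and weights are integers written in binary.

### Previous results

Smith's rule [10] solves the linear case $\beta=1$. The quadratic case goes back to Townsend [12].

- **Hardness.** For no positive $\beta\neq1$ was a polynomial algorithm or an NP-hardness proof known [1]. Strong NP-hardness is known for certain piecewise linear costs [5]. Very recently, Harks [3] proved that $\Pi_{-1}$ is NP-complete by a reduction from Partition.
- **Approximation.** The best results are polynomial-time approximation schemes that are not fully polynomial. They are due to Stiller and Wiese [11] for concave costs, Megow and Verschae [9] for general nondecreasing costs, and Gamzu and Segev [2] for airplane refueling.
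- **Exact algorithms.** Known methods are enumerative and use dominance rules [1, 4, 8]. To our knowledge, no pseudo-polynomial algorithm was known for any $\beta\notin\{0,1\}$.
- **Structure.** Write $h\prec_t k$ if running $h$ and then $k$ consecutively from time $t$ is strictly cheaper than the reverse order. The *local–global conjecture* [1] says that, for $\beta>0$, if $h\prec_t k$ for all $t\ge0$, then $h$ precedes $k$ in every optimal schedule. It is proved in [1] for $\beta\ge1$ and left open for $0<\beta<1$. Vásquez [13] proved its analogue for $\beta=-1$.

### New results

**Theorem 1.** For every fixed rational $\beta\notin\{0,1\}$, problem $\Pi_\beta$ is NP-hard. For integer $\beta$, and in particular for $1\|\sum w_jC_j^2$, its decision version is NP-complete.

**Theorem 2.** Fix a rational $\beta\ge-1$ with $\beta\notin\{0,1\}$.

1. $\Pi_\beta$ can be solved exactly with $O(n^5P)$ operations.
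2. $\Pi_\beta$ has an FPTAS using $O(n^6\varepsilon^{-1}\log(2P))$ operations.

An operation is an arithmetic step, a comparison, or an evaluation of $f$. The FPTAS has polynomial bit complexity for every such $\beta$. The exact algorithm has pseudo-polynomial bit complexity for integer $\beta$. For other $\beta$ it compares sums of radicals, and we count each comparison as one operation.

Both algorithms rest on the following theorem, which holds for real data.

**Theorem 3 (pivot theorem).** Let $\beta\ge-1$ be real, with $\beta\notin\{0,1\}$. Let $k,h$ be jobs with $p_k>p_h$ if $\beta>1$, and $p_k<p_h$ if $\beta<1$. In every optimal schedule,
$$h\text{ precedes }k\iff h\prec_{S_k}k .$$

Thus one two-job comparison determines the order of $h$ and $k$, whatever lies between them. For $\beta=-1$ this follows from [13]; Li et al. [8] use a rule of this kind in an enumerative algorithm. For $\beta=2$, a natural stronger statement about time intervals is false [1, Section 7].

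**Corollary 4.** The local–global conjecture holds for every $\beta>0$.

*Proof.* The case $\beta=1$ is Smith's rule. Otherwise, apply Theorem 3 if the two lengths differ. If they are equal, $h\prec_tk$ means $w_h>w_k$, and swapping the two jobs proves the claim. ∎

Theorems 1 and 2 also settle the complexity of minimizing total weighted completion time with an energy budget and continuous speeds, which was left open in [9]. Suppose speed $s$ requires power $s^\alpha$, for a rational $\alpha>1$. Let $v_j$ be the volume of job $j$, and let $W_j$ be the total weight of $j$ and its successors. By Hölder's inequality, the best cost of a given order under budget $E$ is
$$E^{-1/(\alpha-1)}\Big(\sum_j v_jW_j^{1-1/\alpha}\Big)^{\alpha/(\alpha-1)}.$$
As observed in [9], choosing the order is therefore $\Pi_{1-1/\alpha}$ read backwards. So it is NP-hard and has an FPTAS.

Sections 2 and 3 prove Theorem 3. Section 4 proves Theorem 2. Section 5 proves Theorem 1 and is independent of the others.

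## 2. Proof of the pivot theorem

Write $\langle a,b\rangle=f(b)-f(a)=\int_a^bg$. Fix a short job $i$ of length $p$ and a long job $j$ of length $q>p$, and put $r=q-p$. Define
$$N(x)=\langle x+p,x+p+q\rangle,\qquad D(x)=\langle x+q,x+p+q\rangle,$$
$$\phi(x)=\frac{N(x)}{D(x)}=1+\frac{\langle x+p,x+q\rangle}{D(x)},\qquad \eta(x)=\frac{\langle x,x+p\rangle}{\langle x,x+q\rangle}\in(0,1).$$
Then $i\prec_xj$ if and only if $w_j/w_i<\phi(x)$, and $j\prec_xi$ if and only if $w_j/w_i>\phi(x)$. We use $\eta(x)$ only for $x>0$.

**Lemma 5.** Both $\phi$ and $\eta$ are strictly increasing if $\beta>1$, and strictly decreasing if $\beta<1$.

*Proof.* The logarithmic derivative of $\langle x+a,x+b\rangle$ in $x$ is the $g$-weighted mean of $g'(y)/g(y)=\gamma/y$ over $[x+a,x+b]$. Hence, for $a<b<c$, the derivative of $\langle x+a,x+b\rangle/\langle x+b,x+c\rangle$ has the sign of $\gamma$. Both $\phi-1$ and $\eta/(1-\eta)$ are ratios of this form. ∎

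Fix an optimal schedule. Let $t$ be the start time of the earlier of $i$ and $j$. Let $B$ be the sequence of jobs between them, labelled $1,\dots,m$. Put
$$x_h=t+p_1+\dots+p_h\quad(0\le h\le m),\qquad u=x_m .$$
All comparisons below rearrange only $i$, $j$ and $B$.

### 2.1 The long job comes first

The following exchange argument is essentially that of [1, Theorem 1].

**Lemma 6.** If the order is $jBi$, then $w_j/w_i\ge\lambda:=\min_{[t,u]}\phi$.

*Proof.* Put $E=\langle t+p+q,u+p+q\rangle$. Comparison with $jiB$ gives $\sum_hw_hD(x_h)\ge w_iE$. Comparison with $iBj$ gives
$$w_j(D(t)+E)\ge w_i(N(t)+E)+\sum_hw_h(\phi(x_h)-1)D(x_h).$$
Since $\lambda>1$, the right side is at least $w_i(N(t)+\lambda E)\ge \lambda w_i(D(t)+E)$. ∎

### 2.2 The short job comes first: concave costs

**Lemma 7.** If $-1\le\beta<1$ and the order is $iBj$, then $w_j/w_i\le\phi(t)$.

*Proof.* This is immediate if $B$ is empty, so assume $u>t$. Put
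$$W=\langle t+p,u+p+q\rangle,\quad X=\sum_hw_h\langle x_h,x_h+p\rangle,\quad Y=\sum_hw_h\langle x_h+p,x_h+q\rangle.$$
Comparisons with $Bji$ and $jBi$ give
$$w_iW-X\ge w_j\langle u+q,u+p+q\rangle,\qquad w_iW+Y\ge w_j\langle t+q,u+p+q\rangle .$$
Since $\eta$ decreases, $(1-\eta(u))X\ge\eta(u)Y$. Combining the two comparisons with weights $1-\eta(u)$ and $\eta(u)$ yields
$$w_iW\ge w_j\big(W-\langle t+p,t+q\rangle-(1-\eta(u))\langle t+q,u+q\rangle\big).$$
On the other hand,
$$\frac W{\phi(t)}=W-\langle t+p,t+q\rangle-\frac{\langle t+p,t+q\rangle\,\langle t+p+q,u+p+q\rangle}{N(t)}.$$
It therefore suffices to prove
$$\frac{\langle u+p,u+q\rangle}{\langle u,u+q\rangle}\cdot\frac{\langle t+p,t+p+q\rangle}{\langle t+p,t+q\rangle}\le\frac{\langle t+p+q,u+p+q\rangle}{\langle t+q,u+q\rangle}.\tag{1}$$

For $0<a<b$, let $A(a,b)=\log\frac{\langle a,b\rangle}{b-a}$, with partial derivatives $A_1,A_2$. We claim that
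$$A_1\le\frac\gamma{2b},\qquad A_2\le\frac\gamma{2b},\qquad A_1+A_2\ge\frac\gamma{2a}+\frac\gamma{2b}.\tag{2}$$
With $z=\frac12\log(b/a)$, we have $e^A=(ab)^{\gamma/2}\sinh(\beta z)/(\beta\sinh z)$. Thus
$$A_1=\frac{\gamma+\chi}{2a},\qquad A_2=\frac{\gamma-\chi}{2b},\qquad \chi=\coth z-\beta\coth(\beta z).$$
Here $\chi\ge0$, because $|\beta|\le1$ and $y\coth y$ increases with $|y|$. This proves the last two claims. For the first, let $a_y=a+y(b-a)$. Since $\gamma<0$ and $g$ decreases,
$$A_1=\frac{\int_0^1(1-y)g'(a_y)\,dy}{\int_0^1g(a_y)\,dy}\le\frac\gamma b\cdot\frac{\int_0^1(1-y)g(a_y)\,dy}{\int_0^1g(a_y)\,dy}\le\frac\gamma{2b}.$$

The interval lengths in (1) cancel. The logarithm of its left side is therefore
$$\int_0^p\big(A_1(u+y,u+q)+A_2(t+p,t+q+y)\big)\,dy\le\int_0^p\Big(\frac\gamma{2(u+q+y)}+\frac\gamma{2(t+q+y)}\Big)dy.$$
By (2), this is at most $\int_0^p(A_1+A_2)(t+q+y,u+q+y)\,dy$, which is the logarithm of the right side. ∎

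### 2.3 The short job comes first: convex costs

Define
$$\psi(x)=\frac{g(x+p)}{\eta(x)\,g(x+q)}.$$
The following inequality is proved in Section 3.

**Proposition 8.** Let $\beta>1$, $0<p<q$ and $0\le t\le u$. Put $s=u+p$ and $\theta=\phi(s)$. Then
$$\int_t^ug(x+p)\Big(1-\frac\theta{\psi(x)}\Big)dx<\theta D(u)-N(u).\tag{3}$$

**Lemma 9.** If $\beta>1$ and the order is $iBj$, then $w_j/w_i<\phi(u+p)$.

*Proof.* Define $W$ and $X$ as in Lemma 7. For $0\le h\le m$, let $E_h\ge0$ be the increase in cost when $iBj$ is replaced by $(1,\dots,h,j,h+1,\dots,m,i)$. Then
$$E_h-E_{h-1}=w_j\langle x_{h-1}+q,x_h+q\rangle-w_h\langle x_h,x_h+q\rangle,\qquad E_m=w_iW-X-w_jD(u).$$
Since $\eta$ is increasing with values in $(0,1)$, summation by parts gives $\sum_h\eta(x_h)(E_h-E_{h-1})\le E_m$. Consequently,
$$w_iW-w_jD(u)=X+E_m\ge w_j\sum_h\eta(x_h)\langle x_{h-1}+q,x_h+q\rangle\ge w_j\int_t^u\eta(x)g(x+q)\,dx.$$
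Since $W=N(u)+\int_t^ug(x+p)\,dx$, inequality (3) says that
$$W<\theta\Big(D(u)+\int_t^u\eta(x)g(x+q)\,dx\Big).$$
Together these give $w_j/w_i<\theta$. ∎

**Proof of Theorem 3.** Let $\beta>1$. If $i$ precedes $j$, Lemma 9 gives $w_j/w_i<\phi(S_j)$. Otherwise, Lemmas 5 and 6 give $w_j/w_i\ge\phi(S_j)$.

Let $\beta<1$. If $j$ precedes $i$, Lemmas 5 and 6 give $w_j/w_i\ge\phi(S_i-q)>\phi(S_i)$. Otherwise, Lemma 7 gives $w_j/w_i\le\phi(S_i)$. ∎

## 3. Proof of Proposition 8

The right side of (3) equals $D(u)(\phi(s)-\phi(u))>0$, so we may assume $u>0$. Throughout, $0<x\le u$ and $\ell=s-x\ge p$. Define
$$M(v)=\int_0^1(1+zv)^\gamma\,dz\qquad(v\ge-1),$$
so that $\langle a,a+d\rangle=d\,g(a)M(d/a)$.

### 3.1 The case $\beta\ge2$

Here $M$ is increasing and convex. The function $R(v)=1/M(-v)$ increases from $1$ to $\beta$ on $[0,1]$, and it is also convex. Indeed, with $z=1-v$ we have $R=\beta(1-z)/(1-z^\beta)$ and
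$$R''=\frac{\beta^2z^{\beta-2}H(z)}{(1-z^\beta)^3},\qquad H(z)=(\beta-1)-(\beta+1)z+(\beta+1)z^\beta-(\beta-1)z^{\beta+1}.$$
We have $H(1)=H'(1)=0$ and $H''=(\beta+1)\beta(\beta-1)z^{\beta-2}(1-z)\ge0$, so $H\ge0$.

Put $b=x+p$ and $c=x+q$, and define
$$k(x)=M(p/c)R(r/c)-1,\qquad k_0=M(p/x)R(r/c)-1,\qquad \kappa=\frac{pck_0}b,\qquad K=p\,k(s).$$
These quantities are positive. From the definitions of $\phi$ and $\psi$,
$$\phi(x)=1+\frac r{p(1+k(x))},\qquad b\psi(x)=c+c\,\frac{(c^\beta-b^\beta)x^\beta}{(b^\beta-x^\beta)c^\beta}=c+\frac{xr}{p(1+k_0)}.$$
Using $pc+xr=qb$, we obtain
$$\theta=\frac{q+K}{p+K},\qquad\psi(x)=\frac{q+\kappa}{p+\kappa b/c},\qquad 1-\frac\theta{\psi(x)}=\frac{r\,\big(K(c+\kappa)-\kappa x\big)}{c\,(p+K)(q+\kappa)}.\tag{4}$$

We need three consequences of convexity.

**(a) The function $(x+q)k(x)$ is nonincreasing on $x\ge0$.** The map $v\mapsto M(pv)R(rv)$ is a product of positive increasing convex functions, so it is convex. It equals $1$ at $v=0$. Its secant slope between $0$ and $1/(x+q)$ is $(x+q)k(x)$.

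**(b) $\kappa x\ge K(c+\ell)$.** Put $m_+=M(p/c)-1$ and $m_-=1-M(-r/c)$. Convexity of $M$ gives $pm_-\le rm_+$ and $x(M(p/x)-1)\ge cm_+$. Hence
$$xk_0\ge R(r/c)(cm_++xm_-)\ge R(r/c)\,b\,(m_++m_-)=b\,k(x).$$
By (a), $\kappa x\ge pc\,k(x)\ge K(s+q)=K(c+\ell)$.

**(c) $\kappa\le qy$, where $y=(b/x)^\gamma-1$.** Convexity of $R$ gives $R(r/c)\le b/c+\beta r/c$. Also $M(p/x)\le1+y$ and $\beta M(p/x)=1+by/p$. Therefore
$$1+k_0\le\frac bc(1+y)+\frac rc\Big(1+\frac{by}p\Big)=1+\frac{bqy}{cp}.$$

Set $Z=rK/(p+K)$. By (4), (b) and (c),
$$g(b)\Big(1-\frac\theta{\psi(x)}\Big)\le\frac{Zg(b)}c\cdot\frac{\kappa-\ell}{\kappa+q}\le\frac{Zg(b)}c\cdot\frac{qy-\ell}{qy+q}=Z\,\frac{g(x+p)-g(x)(1+\ell/q)}{x+q}.$$
Let $G(v)=g(v)/(v+r)$, which is increasing. For $x\ge p$ we have
$$\frac{1+\ell/q}{x+q}\ge\frac{1+p/q}{x+q}\ge\frac1{x+r}.$$
So the integrand in (3) is at most $Z\big(G(x+p)-G(x)\mathbf 1_{x\ge p}\big)$. The integral of this bound telescopes, and the left side of (3) is at most
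$$Z\int_u^sG\le ZpG(s)=\frac{Zp\,g(s)}{u+q}.$$
By (a), $k(u)-k(s)\ge pk(s)/(u+q)$. The right side of (3) is therefore
$$D(u)(\phi(s)-\phi(u))=\langle s,s+r\rangle\frac{k(u)-k(s)}{1+k(s)}>r\,g(s)\,\frac{p}{u+q}\cdot\frac{k(s)}{1+k(s)}=\frac{Zp\,g(s)}{u+q}.$$
This proves (3) for $\beta\ge2$.

### 3.2 The case $1<\beta<2$

We use a representation of Markov–Krein type, which turns averages of $g$ into geometric means.

**Lemma 10.** For $0<\gamma<1$ there is a random variable $\xi\in(0,1)$ with $\mathbb E\xi=\frac12$ such that
$$\log\frac{\langle a,b\rangle}{b-a}=\gamma\,\mathbb E\log\big(a+\xi(b-a)\big)\qquad(0<a<b).\tag{5}$$

*Proof.* On the closed upper half-plane, let $F(z)=\int_0^1(z+y)^\gamma dy$. The integrand lies in the sector $0\le\arg\le\pi\gamma$, whose angle is less than $\pi$. So $F$ is nonzero and lies in the same sector.

For real $v$, put $\Theta(v)=\arg F(-v)/(\pi\gamma)$. This equals $0$ for $v\le0$ and $1$ for $v\ge1$. For $0\le v\le 1$,
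$$\beta F(-v)=(1-v)^\beta+v^\beta e^{\mathrm i\pi\gamma}.$$
Thus $\Theta$ is a continuous distribution function with $\Theta(v)+\Theta(1-v)=1$. Let $\xi$ have this distribution.

The imaginary parts of $\log F(z)$ and $\gamma\,\mathbb E\log(z+\xi)$ are bounded harmonic functions with the same boundary values. The two analytic functions therefore differ by a constant, and letting $z\to\infty$ shows that this constant is zero. Now let $z\to a/(b-a)$. ∎

Define
$$y=\frac q{s+p},\qquad U=\frac{1-\xi}{s+p+\xi q},\qquad\alpha=\mathbb EU,\qquad\mu=\frac{\mathbb E[\xi U]}\alpha,\qquad\omega=\mu p.$$
Since $U$ decreases with $\xi$, we have $0<\mu\le\frac12$.

**Step 1: reduction to an elementary integral.** By (5),
$$\log\psi(x)=\log\tfrac qp+\gamma\,\mathbb E\log\Psi,\qquad \log\phi(v)=\log\tfrac qp+\gamma\,\mathbb E\log\Phi_v,$$
where
$$\Psi=\frac{(x+\xi q)(x+p)}{(x+\xi p)(x+q)},\qquad\Phi_v=\frac{v+p+\xi q}{v+q+\xi p}.$$
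Direct expansion gives
$$\frac\Psi{\Phi_s}-1=rU\frac{\xi pq-x\ell}{(x+\xi p)(x+q)},\qquad1-\frac{\Phi_u}{\Phi_s}=\frac{rUp}{u+q+\xi p}\ge\frac{rUp}{s+q}.$$
The function $v\mapsto(vq-x\ell)/(x+v)$ is concave for $v\ge0$. Apply $1-1/z\le\log z\le z-1$, and then Jensen's inequality with density $U/\alpha$:
$$1-\frac\theta{\psi(x)}\le\log\frac{\psi(x)}\theta\le\gamma r\alpha\,\frac{\omega q-x\ell}{(x+\omega)(x+q)}.$$
Since $\theta>\phi(u)$, we also have
$$\theta D(u)-N(u)>N(u)\log\frac\theta{\phi(u)}\ge\gamma r\alpha\,\frac{pN(u)}{s+q}.$$
Moreover, $g(x+p)\le g(s)$ and $N(u)=q\,g(s)M(q/s)\ge q\,g(s)M(y)$. It thus suffices to prove
$$\mu I\le\frac q{s+q}M(y),\qquad\text{where}\quad I=\int_0^u\frac{(q-x\ell/\omega)_+}{(x+\omega)(x+q)}\,dx.\tag{6}$$

**Step 2: a lower bound on $M(y)$.** Let
$$L(y)=\int_0^1\log(1+zy)\,dz=\int_0^1\frac{(1-z)y}{1+zy}\,dz=\frac{1+y}y\log(1+y)-1.$$
Differentiating (5) in $a$ at $(a,b)=(s+p,s+p+q)$ gives $\gamma q\alpha=1-1/M(y)$. Also $(s+p+\mu q)\alpha=\mathbb E(1-\xi)=\frac12$. Eliminate $\alpha$, and use $z^\gamma-1\ge\gamma\log z$ and $\mu\le\frac12$:
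$$M(y)=2\Big(\mu+\frac1y\Big)\frac{M(y)-1}\gamma\ge\mu\Big(2+\frac4y\Big)L(y).\tag{7}$$

**Step 3: an upper bound on $I$.** For $x\le u/2$ we have $\ell\ge(s+p)/2=q/(2y)$. This part of $I$ is at most
$$\int_0^{2\omega y}\frac{1-x/(2\omega y)}{x+\omega}\,dx=L(2y)\le\frac q{s+q}\Big(1+\frac1y\Big)L(2y).$$
For $x\ge u/2$, use $\ell/\omega\ge1/\mu$ and
$$\frac{(q-x/\mu)_+}{x+q}\le\frac q{q+(1+1/\mu)x}.$$
This part of $I$ is at most
$$\frac{q}{(1+2\omega/u)\big(q+(1+1/\mu)u/2\big)}\le\frac q{q+u+p}=\frac q{s+q}.$$

**Step 4: comparison.** By (7) and Step 3, inequality (6) follows from
$$1+\Big(1+\frac1y\Big)L(2y)\le\Big(2+\frac4y\Big)L(y).$$
The right side minus the left side, multiplied by $2y^2/(1+y)$, is
$$4(y+2)\log(1+y)-(1+2y)\log(1+2y)-4y-2+\frac2{1+y}.$$
This function and its derivative vanish at $0$. Its second derivative is $4y^3/\big((1+y)^3(1+2y)\big)\ge0$, so it is nonnegative. This completes the proof of Proposition 8. ∎

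## 4. Algorithms: proof of Theorem 2

We decompose schedules recursively, in the spirit of Lawler's algorithm for total tardiness [7]. The pivot theorem implies that only polynomially many job sets are needed.

### 4.1 A polynomial family of subproblems

Number the jobs by nonincreasing length if $\beta>1$, and by nondecreasing length if $\beta<1$. Break ties by nonincreasing weight. Swapping jobs of equal length shows that some optimal schedule $\pi^*$ runs such jobs in index order. Define
$$\operatorname{Pre}_k(t)=\{h>k:\ h\prec_tk\}.$$
No job of length $p_k$ belongs to this set. By Theorem 3, the schedule $\pi^*$ satisfies
$$\{h>k:\ h\text{ precedes }k\}=\operatorname{Pre}_k(S_k)\qquad\text{for every }k.\tag{8}$$

By Lemma 5, $\operatorname{Pre}_k(t)$ grows with $t$, both for $\beta>1$ and for $\beta<1$. It therefore takes at most $n$ values for $t\in\{0,\dots,P\}$. Binary search for each pair $h,k$ finds all these values.

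Each test $h\prec_tk$ takes polynomial time. If $\beta$ has denominator $d$, then after clearing denominators the test asks for the sign of an integer combination of three $d$-th roots of integers. This is an algebraic integer of degree at most $d^3$, with conjugates of absolute value at most $2^{\mathrm{poly}}$. Its norm is an integer, so it is either zero or at least $2^{-\mathrm{poly}}$ in absolute value.

A *cut* is a pair $(k,X)$ in which $X$ is one of these values of $\operatorname{Pre}_k$. We add two dummy cuts, $(0,\emptyset)$ and $(0,\{1,\dots,n\})$. Let $\mathcal F$ consist of the sets
$$\{h>\max(k,l):\ h\in Y\setminus X\}\tag{9}$$
over all pairs of cuts $(k,X)$ and $(l,Y)$. Then $|\mathcal F|=O(n^4)$, and $\mathcal F$ contains the empty set and the set of all jobs.

A *split* of a nonempty $J\in\mathcal F$ is a triple $(J_1,k,J_2)$ with $J_1,J_2\in\mathcal F$ such that, for some cut $(k,X)$,
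$$k=\min J,\qquad J_1=J\cap X,\qquad J_2=J\setminus(X\cup\{k\}).$$
Each set has at most $n$ splits. Storing $\mathcal F$ in a trie, we can list all splits with $O(n^6)$ operations.

Call the empty order *derivable*. An order of a nonempty $J\in\mathcal F$ is derivable if, for some split of $J$, it consists of a derivable order of $J_1$, then $k$, then a derivable order of $J_2$.

**Lemma 11.** The schedule $\pi^*$ is derivable.

*Proof.* Divide $\pi^*$ at its job of smallest index, and recurse on both sides. Let $J$ be a segment that arises. Let $k$ and $l$ be its left and right neighbours in $\pi^*$, with $0$ denoting a missing neighbour.

By induction, every index in $J$ exceeds $k$ and $l$. So $J$ consists exactly of the jobs of index greater than $\max(k,l)$ that follow $k$ and precede $l$. By (8), it has the form (9), with a dummy cut for a missing neighbour. By (8) again, each division is a split. ∎

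### 4.2 The exact algorithm

Write $p(J)=\sum_{h\in J}p_h$. For $J\in\mathcal F$ and integer $0\le t\le P-p(J)$, let $V(J,t)$ be the least cost of a derivable order of $J$ started at time $t$, or $+\infty$ if there is none. Then $V(\emptyset,t)=0$ and
$$V(J,t)=\min_{(J_1,k,J_2)}\big\{V(J_1,t)+w_kf(t')+V(J_2,t')\big\},\qquad t'=t+p(J_1)+p_k.\tag{10}$$
By Lemma 11, $V(\{1,\dots,n\},0)$ is the optimum, and backtracking gives an optimal schedule. This takes $O(n^5P)$ operations, including the preprocessing, since $P\ge n$.

### 4.3 The FPTAS

Let $0<\varepsilon\le1$ and $\delta=\varepsilon/(c_\beta n)$, where $c_\beta\ge2$ is a sufficiently large constant. Use the grid consisting of $0$ and the numbers $\lfloor(1+\delta)^a\rfloor$ for $a=0,1,2,\dots$. Rounding a positive integer up to the grid multiplies it by at most $1+\delta$.

Run recurrence (10) on grid times at most $2P$. Round each $t'$ up to the grid, and discard the transition if the result exceeds $2P$.

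By induction on the recursion depth, each derivable order is evaluated as $\sum_jw_jf(\widetilde C_j)$, where
$$C_j\le\widetilde C_j\le(1+\delta)^nC_j\le2P.$$
In particular, no derivable order is discarded. All terms have the same sign, so the rounded and true values agree within a factor $(1+\delta)^{n|\beta|}$.

We may also replace each value of $f$ by a rational approximation within a factor $1+\delta$. The order returned is then within a factor $(1+\delta)^{2n|\beta|+2}\le1+\varepsilon$ of optimal. There are $O(n\varepsilon^{-1}\log(2P))$ grid times and $O(n^5)$ splits, and all numbers have polynomial bit length. This proves Theorem 2. ∎

## 5. Hardness: proof of Theorem 1

For positive integer lengths with sum $P$, and an order $\pi$, define the integer
$$Q(\pi)=\sum_jp_j^2\,(2C_j-p_j-P)^2.$$
Given an integer $K$, **Min-Q** asks whether some order has $Q\le K$, and **Max-Q** asks whether some order has $Q\ge K$.

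Harks [3] proved that Min-Q is NP-hard and embedded it in $\Pi_{-1}$ by a Taylor expansion. Section 5.1 extends that embedding to all exponents. For $\beta>1$ the sign of $Q$ reverses, so we need the hardness of Max-Q. This requires a different reduction, given in Section 5.3.

### 5.1 The embedding

**Lemma 12.** Fix a rational $\beta\notin\{0,1\}$. If $\beta>1$, Max-Q reduces in polynomial time to the decision version of $\Pi_\beta$. If $\beta<1$, Min-Q does.

*Proof.* Here $O(\cdot)$ hides constants depending only on $\beta$. Let $T\ge2P$ be a large integer, and put $\epsilon=1/T$. Give job $j$ the weight
$$w_j=p_j-\frac\gamma2\epsilon p_j^2+\epsilon^2\Big(\frac{\gamma(\gamma-1)}6p_j^3+\frac\gamma4p_j^2(p_j+P)\Big).$$
For $0\le x\le P$, Taylor's theorem gives
$$\frac{f(T+x)-f(T)}{g(T)}=x+\frac\gamma2\epsilon x^2+\frac{\gamma(\gamma-1)}6\epsilon^2x^3+O(\epsilon^3P^4).$$
The identities $\sum_j\big(C_j^d-(C_j-p_j)^d\big)=P^d$, for $d=2,3,4$, show that the following sums do not depend on the order:
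$$I_1=\sum p_jC_j,\quad I_2=\sum(p_jC_j^2-p_j^2C_j),\quad I_3=\sum\big(p_jC_j^3-\tfrac32p_j^2C_j^2+p_j^3C_j\big).$$
Multiplying out gives
$$\sum_jw_j\frac{f(T+C_j)-f(T)}{g(T)}=I_1+\frac\gamma2\epsilon I_2+\epsilon^2\Big(\frac{\gamma(\gamma-1)}6I_3-\frac\gamma4\sum_jp_j^2C_j(C_j-p_j-P)\Big)+O(\epsilon^3P^5).$$
After completing the square, we obtain
$$\sum_jw_jf(T+C_j)=c_0-\frac{\gamma\,g(T)}{16T^2}\Big(Q(\pi)+O(P^5/T)\Big),\tag{11}$$
where $c_0$ is explicit and independent of $\pi$.

Choose $T=O(P^5)$ large enough that the weights are positive and the error term in (11) is less than $\frac12$ in absolute value. Take $T$ to be a perfect $d$-th power, where $d$ is the denominator of $\beta$. Then $f(T)$, $g(T)$ and $c_0$ are rational.

Add a job $0$ of length $T$ with a weight $w_0$ satisfying
$$w_0\big(f(T+1)-f(T)\big)>\big(f(T+P)-f(1)\big)\sum_{j\ge1}w_j.$$
If job $0$ is not first, moving it to the front lowers the cost. The optimum is therefore $w_0f(T)$ plus the minimum of (11).

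To get the decision threshold, replace the parenthesis in (11) by $K-\frac12$ if $\gamma>0$, or by $K+\frac12$ if $\gamma<0$, and add $w_0f(T)$. Finally, scale the weights and the threshold to integers. All numbers have polynomial bit length. ∎

### 5.2 Minimizing $Q$

Partition asks whether positive integers $b_1,\dots,b_k$ have a signed sum equal to zero. Let $B=\sum_hb_h$. For completeness we recall Harks's reduction.

**Lemma 13** ([3, Lemma 3.1]). Min-Q is NP-hard.

*Proof.* Take jobs of lengths $b_1,\dots,b_k$ and one job of length $L=7B^3$. Let $\Delta$ be the total length before the long job minus the total length after it. The long job contributes $L^2\Delta^2$ to $Q$. Every other job has $|2C_j-p_j-P|\in[L-B,L+B]$. Hence
$$\Big|Q-L^2\Big(\Delta^2+\sum_hb_h^2\Big)\Big|\le B^2(2LB+B^2)<L^2/2.$$
So $Q\le L^2(\sum_hb_h^2+\frac12)$ if and only if $\Delta=0$. ∎

### 5.3 Maximizing $Q$

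We use an intermediate problem. Given positive integers $e_1,\dots,e_m$ and an integer $K$, **Signed Prefixes** asks whether some $z\in\{\pm1\}^m$ satisfies
$$\Sigma(z):=\sum_{i=1}^mt_i^2\le K,\qquad\text{where }t_i=e_1z_1+\dots+e_iz_i.$$

**Lemma 14.** Signed Prefixes is NP-hard.

*Proof.* Take a Partition instance, and put $b_h=0$ for $k<h\le2k$. Set
$$m=4k,\qquad A=32m^2B,\qquad C=m^3A^2+1,\qquad a_h=A+b_h\quad(1\le h\le2k).$$
Since $A>B$, signs $x_h$ satisfy $\sum a_hx_h=0$ if and only if $\sum x_h=0$ and $\sum b_hx_h=0$. Such signs exist exactly when the Partition instance is solvable, because the last $k$ signs can be chosen to cancel the first $k$.

Let $e_{2h-1}=Ca_h$ and $e_{2h}=(C-1)a_h$. With $Z_i=z_1+\dots+z_i$, we have
$$\Big|\frac{t_i}{CA}-Z_i\Big|\le\frac{2B}A+\frac mC\le\frac1{8m^2},\qquad\text{and hence}\qquad\Big|\frac{\Sigma(z)}{(CA)^2}-\sum_iZ_i^2\Big|<\frac12.$$
By parity, the integer $\sum_iZ_i^2$ is minimal exactly when $z_{2h}=-z_{2h-1}$ for all $h$. Every minimizer of $\Sigma$ therefore has this form.

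For such a vector, put $x_h=z_{2h-1}$ and $\tau_h=a_1x_1+\dots+a_hx_h$, with $\tau_0=0$. Then $t_{2h}=\tau_h$ and $t_{2h-1}=\tau_{h-1}+Ca_hx_h$. Using $2a_hx_h\tau_{h-1}=\tau_h^2-\tau_{h-1}^2-a_h^2$, we get
$$\Sigma(z)=(C^2-C)\sum_ha_h^2+C\tau_{2k}^2+\sum_h(\tau_{h-1}^2+\tau_h^2).$$
The last sum lies between $0$ and $m(mA)^2=C-1$. Thus
$$\min\Sigma\le(C^2-C)\sum_ha_h^2+C-1$$
holds if and only if $\tau_{2k}=0$ can be achieved. ∎

The next reduction uses the fact that maximizers of $Q$ are V-shaped, a property familiar from completion time variance [6].

**Lemma 15.** Max-Q is NP-hard.

*Proof.* First consider arbitrary distinct lengths $p_1>\dots>p_n$. Suppose adjacent jobs $h,k$ together occupy an interval with centre $P/2+c$. Then
$$Q(\cdots hk\cdots)-Q(\cdots kh\cdots)=8c\,p_hp_k(p_k-p_h).$$
In a maximizer, an increase in length therefore requires $c\ge0$, and a decrease requires $c\le0$. These centres strictly increase along the schedule. So the lengths first decrease and then increase.

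Every such order arises by placing the jobs $k=1,\dots,n$ in turn at the left end ($y_k=-1$) or the right end ($y_k=1$) of the remaining free interval. Put
$$s_k=\sum_{h\le k}p_hy_h,\qquad L_k=\sum_{h>k}p_h,\qquad d_k=p_k-p_{k+1}.$$
Then $2C_k-p_k-P=y_kL_k-s_{k-1}$. Expand the squares in $Q$, and use $2p_ky_ks_{k-1}=s_k^2-s_{k-1}^2-p_k^2$. This gives
$$Q=\sum_k(p_k^2L_k^2+p_k^3L_k)-\Omega(y),\qquad\Omega(y)=\sum_{k<n}d_kL_ks_k^2.\tag{12}$$

Now take an instance $e_1,\dots,e_m,K$ of Signed Prefixes. Let $n=2m+1$, and define the lengths by
$$p_n=\Lambda,\qquad d_{2i-1}=e_i,\qquad d_{2i}=1\qquad(1\le i\le m).$$
Below, $O(\cdot)$ hides a fixed polynomial in $E=2+\sum_ie_i$. We take $\Lambda$ to be a sufficiently large fixed power of $E$, so it has polynomial bit length.

With $Y_k=y_1+\dots+y_k$, we have $s_k=\Lambda Y_k+O(1)$ and $L_k=\Lambda(n-k)+O(1)$. Hence
$$\Omega(y)=\Lambda^3\sum_{k<n}d_k(n-k)Y_k^2+O(\Lambda^2).$$
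By parity again, every minimizer has $y_{2i}=-y_{2i-1}$ for all $i\le m$.

For such a vector, put $z_i=y_{2i-1}$ and $t_0=0$. Then $s_{2i}=t_i$ and $s_{2i-1}=t_{i-1}+z_ip_{2i-1}$, so
$$\Omega(y)=\sum_ie_iL_{2i-1}p_{2i-1}^2+2\Lambda^2\sum_i(m-i+1)\,2e_iz_it_{i-1}+O(\Lambda).$$
Substitute $2e_iz_it_{i-1}=t_i^2-t_{i-1}^2-e_i^2$ and sum by parts. The second sum becomes $\Sigma(z)-\sum_i(m-i+1)e_i^2$. By (12),
$$\max Q=c_1-2\Lambda^2\min\Sigma+O(\Lambda)$$
for an explicitly computable integer $c_1$. For our choice of $\Lambda$, the error is less than $\Lambda^2$ in absolute value. Thus $\min\Sigma\le K$ if and only if $\max Q\ge c_1-(2K+1)\Lambda^2$. ∎

Lemmas 12, 13 and 15 prove NP-hardness. For integer $\beta$, the cost of an order can be computed exactly in polynomial time, so the decision problem lies in NP. This proves Theorem 1. ∎

For $\beta<-1$ we have proved hardness only, since the proof of (2) uses $|\beta|\le1$. Whether an FPTAS exists in that range is left open.
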